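\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cn}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{A short proof of the Lewis--Morales factorization formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis and Morales counted the factorizations of a Coxeter element of $G(d,1,n)$, and the transitive factorizations of a Coxeter element of $G(d,d,n)$, by the fixed space dimensions of the factors. We give a short, self-contained proof of both formulas. One conjugation move reduces both problems to the symmetric group, and the two counts needed there are read off from one determinant. Neither Jackson's theorem nor character theory is assumed.
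\end{abstract}

\maketitle

\section{Introduction}

The prototype for the results proved here is Jackson's count of the factorizations of a long cycle. Write $\cyc(\pi)$ for the number of cycles of a permutation $\pi$.

\begin{theorem}[{Jackson \cite{Jackson}, in the form of Schaeffer--Vassilieva \cite{SV}}]\label{thm:jackson}
Let $\cn=(1\,2\cdots n)\in\Sym_n$, and let $M^n_{\pp}=M^n_{p_1,\ldots,p_k}$ be the integers defined in \eqref{eq:M}. Then
\[
A_n(\yy):=\sum_{\pi_1\cdots\pi_k=\cn}\ \prod_{i=1}^k y_i^{\cyc(\pi_i)}
=(n!)^{k-1}\sum_{p_1,\ldots,p_k\ge1}M^{n-1}_{p_1-1,\ldots,p_k-1}\prod_{i=1}^k\binom{y_i}{p_i}.
\]
\end{theorem}

Lewis and Morales \cite{LM} carried this theorem over to the complex reflection groups $G(d,1,n)$ and $G(d,d,n)$, where the long cycle becomes a Coxeter element and the number of cycles becomes the dimension of the fixed space. (Definitions are recalled in Section~\ref{sec:groups}.) Their two main theorems involve the polynomials
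\[
(x-1)^{(d)}_p:=\prod_{j=0}^{p-1}(x-1-jd)\qquad\text{and}\qquad
P^{(d)}_p(x):=\bigl(x-(p-1)(d-1)\bigr)\,(x-1)^{(d)}_{p-1}.
\]

\begin{theorem}[{\cite[Thm.~1.3]{LM}}]\label{thm:d1n}
Let $c$ be a Coxeter element of $G=G(d,1,n)$, where $d\ge2$ and $n\ge1$. If $a_{\rr}$ counts the factorizations $c=u_1\cdots u_k$ in $G$ with $\dim\fix(u_i)=r_i$ for all $i$, then
\[
\sum_{\rr}a_{\rr}\,x_1^{r_1}\cdots x_k^{r_k}
=|G|^{k-1}\sum_{p_1,\ldots,p_k\ge0}M^n_{\pp}\prod_{i=1}^k\frac{(x_i-1)^{(d)}_{p_i}}{d^{p_i}\,p_i!}.
\]
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.4]{LM}}]\label{thm:ddn}
Let $c$ be a Coxeter element of $G=G(d,d,n)$, where $d,n\ge2$. If $b_{\rr}$ counts the transitive factorizations $c=u_1\cdots u_k$ in $G$ with $\dim\fix(u_i)=r_i$ for all $i$, then
\[
\sum_{\rr}b_{\rr}\,x_1^{r_1}\cdots x_k^{r_k}
=\frac{|G|^{k-1}}{n^k}\sum_{p_1,\ldots,p_k\ge1}M^n_{\pp}\prod_{i=1}^k\frac{P^{(d)}_{p_i}(x_i)}{d^{p_i-1}(p_i-1)!}.
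\]
\end{theorem}

For $k=2$, the number $M^n_{p,q}$ is the trinomial coefficient $\binom{n}{p;\,q;\,n-p-q}$, which gives the two-factor forms of these theorems displayed in \cite{LM}.

The proof in \cite{LM} colors the cycles of the factors and counts the lifts of a colored factorization from $\Sym_n$, choosing the matrix entries one at a time in a specially constructed order. This is done separately for the two families, and for $G(d,d,n)$ five kinds of entries need special treatment. The proof also needs two enumerations in $\Sym_n$. One is Theorem~\ref{thm:jackson}, which Jackson proved with characters and Bernardi--Morales \cite{BM1,BM2} proved with maps. The other concerns the $(n-1)$-cycle, and is obtained in \cite{LM} from the Frobenius formula, the Murnaghan--Nakayama rule for hooks and near hooks, and the hook-content formula. (The extended abstract \cite{FPSAC} also treats $G(d,d,n)$ algebraically.)

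In this paper we prove all three theorems from scratch, using three observations.
\begin{enumerate}
\item The determinant $\det(1-\pi)$ on the reflection representation detects $n$-cycles. Expanding it in a suitable basis gives Theorem~\ref{thm:jackson} (Section~\ref{sec:det}).
\item Dividing by the last Jucys--Murphy element turns the transitive count for the $(n-1)$-cycle into a coefficient of the $n$-cycle. So the same determinant computes it, and near hooks never appear (Section~\ref{sec:cycles}).
\item Conjugating the first few factors by a diagonal matrix shows that the products of the lifts of a transitive factorization are equidistributed. So the factors may be lifted independently, in both families and without colorings (Lemma~\ref{lem:equi}).
\end{enumerate}

The first observation is an elementary rendering of known facts. The eigenvalues that occur are the contents of hook tableaux \cite{Jucys,Murphy}, and the resulting alternating sum is usually derived from characters; see \cite[\S4]{MN} and \cite[Prop.~3.4]{Hecke}. Exterior powers are used to factor long cycles in \cite{Zagier}. Our computation of the action of transpositions on them follows Burman--Zvonkine \cite{BZ}, whose idea was combined with Jucys--Murphy elements by Chapuy--Douvropoulos \cite{CD}. The other two observations appear to be new in this generality. The second extends an argument given for $k=2$ in \cite[\S8.3]{LM}. As for the third, \cite{LM} conjugates entire factorizations by diagonal matrices, and Polak--Ross \cite[Thm.~3.1]{PR} prove a related comparison with $\Sym_n$ when all factors are reflections (see also \cite{DLM}).

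Section~\ref{sec:background} contains the definitions and the work in the symmetric group. Theorem~\ref{thm:d1n} is proved in Section~\ref{sec:d1n} and Theorem~\ref{thm:ddn} in Section~\ref{sec:ddn}, where we also treat the nontransitive factorizations. We close with a question in Section~\ref{sec:remarks}.

\section{Background}\label{sec:background}

\subsection{The coefficients $M^n_{\pp}$}

Fix $k\ge1$; products over $i$ run from $1$ to $k$. We write $[X]\,Y$ for the coefficient of $X$ in $Y$, write $\one$ for $(1,\ldots,1)$, and set $\binom{y}{m}=0$ for $m<0$. Define
\begin{equation}\label{eq:M}
M^n_{\pp}:=[z_1^{p_1}\cdots z_k^{p_k}]\Bigl(\prod_i(1+z_i)-\prod_i z_i\Bigr)^n
=\sum_{t=0}^n(-1)^t\binom nt\prod_i\binom{n-t}{p_i-t}.
\end{equation}
For $0\le t\le n$ and any integer $a$, Vandermonde's identity gives $\sum_p\binom{n-t}{p-t}\binom{y}{p+a}=\binom{y+n-t}{n+a}$. Therefore
\begin{equation}\label{eq:vand}
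\sum_{t=0}^n(-1)^t\binom nt\prod_i\binom{y_i+n-t}{n+a}=\sum_{\pp}M^n_{\pp}\prod_i\binom{y_i}{p_i+a}.
\end{equation}

\subsection{The groups $G(d,1,n)$ and $G(d,d,n)$}\label{sec:groups}

Let $\omega=e^{2\pi\sqrt{-1}/d}$. The group $G(d,1,n)$ consists of the $d^n\,n!$ monomial $n\times n$ matrices whose nonzero entries are powers of $\omega$. Such a matrix $u$ is a \emph{lift} of the permutation $\pi$ that records the positions of these entries. The \emph{weight} of a cycle of $\pi$ is the sum in $\ZZ/d\ZZ$ of the exponents of $\omega$ along it, and $\wt(u)$ is the sum of all the exponents. The map $\wt$ is a homomorphism with kernel $G(d,d,n)$, and every permutation has $d^{n-1}$ lifts of each weight. A cycle carries a line of fixed vectors if its weight is $0$, and no nonzero fixed vector otherwise. Thus $\dim\fix(u)$ is the number of cycles of weight $0$.

Up to a permutation of the coordinates, the \emph{Coxeter elements} are as follows \cite[\S2.2.4]{LM}, with $w$ any generator of $\ZZ/d\ZZ$. In $G(d,1,n)$ they are the lifts of $\cn$ of weight $w$. In $G(d,d,n)$ they are the lifts of
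\[
\cn':=(1\,2\cdots n-1)(n)
\]
whose two cycles have weights $w$ and $-w$.

A factorization in $\Sym_n$ is \emph{transitive} if its factors generate a group that is transitive on $\{1,\ldots,n\}$. A factorization in $G(d,d,n)$ is \emph{transitive} if its factors generate a group that is transitive on the $dn$ vectors $\omega^je_a$. A Coxeter element of $G(d,d,n)$ has two orbits on these vectors, given by $a<n$ and $a=n$. Hence a factorization of it is transitive exactly when the underlying factorization of $\cn'$ is, namely when some underlying permutation moves $n$.

\subsection{Counting factorizations with a determinant}\label{sec:det}

In the group algebra of $\Sym_n$ over $\QQ[y_1,\ldots,y_k]$, consider the Jucys--Murphy elements $J_j:=\sum_{a<j}(a\ j)$, with $J_1=0$. The element $J_j$ commutes with $\Sym_{j-1}$, so the $J_j$ commute with each other. A permutation in $\Sym_n$ arises uniquely from one in $\Sym_{n-1}$, either by adding the fixed point $n$ or by multiplying on the right by some $(a\ n)$, which inserts $n$ into an existing cycle. By induction we get Jucys's identity \cite{Jucys}, $\sum_\pi y^{\cyc(\pi)}\pi=(y+J_1)\cdots(y+J_n)$. Setting
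\[
f(z):=(y_1+z)\cdots(y_k+z)
\]
and multiplying $k$ copies of this identity, we obtain the central element
\begin{equation}\label{eq:jucys}
f(J_1)\cdots f(J_n)=\sum_{\pi_1,\ldots,\pi_k\in\Sym_n}\Bigl(\prod_i y_i^{\cyc(\pi_i)}\Bigr)\,\pi_1\cdots\pi_k.
\end{equation}

Let $V\subset\QQ^n$ be the space of vectors with coordinate sum $0$. It has the basis
\[
v_m:=e_1+\dots+e_{m-1}-(m-1)e_m\qquad(2\le m\le n).
\]
The wedge products $v_S:=\bigwedge_{m\in S}v_m$, for $S\subseteq\{2,\ldots,n\}$, form a basis of the exterior algebra $\bigwedge V$.

\begin{lemma}\label{lem:eigen}
Each $v_S$ is an eigenvector of every $J_j$. The eigenvalue of $J_1$ is $0$. The eigenvalue of $J_j$ takes the values $-1,-2,\ldots$ as $j$ increases through $S$, and the values $1,2,\ldots$ as $j$ increases through $\{2,\ldots,n\}\smallsetminus S$.
\end{lemma}

\begin{proof}
On $V$ we have $(a\ j)=1-R_{aj}$, where $R_{aj}v=(v(a)-v(j))(e_a-e_j)$ and $v(a)$ is the $a$th coordinate of $v$. Expand $(a\ j)v_S=\bigwedge_{m\in S}(v_m-R_{aj}v_m)$. Since $R_{aj}$ has rank one, the terms in which it occurs more than once vanish. Summing over $a<j$, we find that $J_jv_S$ equals $(j-1)v_S$ minus the sum, over $m\in S$, of the wedge product $v_S$ with $v_m$ replaced by $\sum_{a<j}R_{aj}v_m$. Directly from the definitions,
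\[
\sum_{a<j}R_{aj}v_m=\begin{cases}v_m&\text{if }m<j,\\ j\,v_m&\text{if }m=j,\\ 0&\text{if }m>j.\end{cases}
\]
So if $s$ elements of $S$ are less than $j$, the eigenvalue is $j-1-s$ when $j\notin S$, and $-1-s$ when $j\in S$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $Y$ be a polynomial in $J_1,\ldots,J_n$ that commutes with $\Sym_{n-1}$, and let $Y_S$ be its eigenvalue on $v_S$. Then for every $n$-cycle $\sigma$,
\[
n!\cdot[\sigma]\,Y=\sum_{S\subseteq\{2,\ldots,n\}}(-1)^{|S|}\,Y_S.
\]
\end{lemma}

\begin{proof}
The characteristic polynomial of a permutation $\pi$ on $V$ is $(z-1)^{-1}\prod_\ell(z^{\ell}-1)$, the product being over its cycle lengths. Therefore
\[
\sum_t(-1)^t\operatorname{tr}\bigl(\pi\mid{\textstyle\bigwedge^t}V\bigr)=\det(1-\pi\mid V)=\begin{cases}n&\text{if $\pi$ is an $n$-cycle},\\0&\text{otherwise}.\end{cases}
\]
By linearity, $\sum_S(-1)^{|S|}Y_S$ is $n$ times the sum of the coefficients in $Y$ of the $(n-1)!$ $n$-cycles. These coefficients are equal, because all $n$-cycles are conjugate under $\Sym_{n-1}$.
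\end{proof}

\subsection{Factoring an $n$-cycle and an $(n-1)$-cycle in $\Sym_n$}\label{sec:cycles}

Both counts are expressed through the products
\begin{equation}\label{eq:h}
h_m(t):=f(-t)\,f(1-t)\cdots f(m-1-t)=(m!)^k\prod_i\binom{y_i+m-1-t}{m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:jackson}]
If $|S|=t$, then by Lemma~\ref{lem:eigen} the eigenvalues of $J_1,\ldots,J_n$ on $v_S$ are the integers from $-t$ to $n-1-t$, in some order. Lemma~\ref{lem:trace}, applied to \eqref{eq:jucys}, now gives
\begin{equation}\label{eq:A}
n!\,A_n(\yy)=\sum_{t=0}^{n-1}(-1)^t\binom{n-1}{t}h_n(t).
\end{equation}
The theorem follows from \eqref{eq:h} and \eqref{eq:vand}, with $n-1$ in place of $n$ and $a=1$.
\end{proof}

\begin{theorem}[{\cite[Thm.~2.9]{LM}}]\label{thm:B}
For $n\ge2$, let $B_n(\yy)$ be the sum of $\prod_i y_i^{\cyc(\pi_i)}$ over the transitive factorizations $\cn'=\pi_1\cdots\pi_k$ in $\Sym_n$. Then
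\[
B_n(\yy)=\frac{(n!)^{k-1}}{n^k}\sum_{p_1,\ldots,p_k\ge1}M^n_{\pp}\prod_i p_i\binom{y_i}{p_i}.
\]
\end{theorem}

\begin{proof}
Let $Z=f(J_1)\cdots f(J_{n-1})$ and write $f(z)-f(0)=z\,g(z)$. By \eqref{eq:jucys}, all factorizations of $\cn'$ together contribute $[\cn']\,Zf(J_n)$. Those in which every factor fixes $n$ contribute $[\cn']\,Zf(0)$, by \eqref{eq:jucys} for $\Sym_{n-1}$. Hence
\[
B_n(\yy)=[\cn']\,Z\,g(J_n)\,J_n=\sum_{a<n}\,[\cn'\cdot(a\ n)]\ Z\,g(J_n).
\]
Each $\cn'\cdot(a\ n)$ is an $n$-cycle and $Zg(J_n)$ commutes with $\Sym_{n-1}$, so Lemma~\ref{lem:trace} applies. Suppose that $S$ has $s$ elements less than $n$. Then $Z$ acts on $v_S$ by $h_{n-1}(s)$, while $J_n$ acts by $n-1-s$ if $n\notin S$ and by $-1-s$ if $n\in S$. Thus
\[
n!\,B_n(\yy)=\sum_{s=0}^{n-2}(-1)^s\,(n-1)\binom{n-2}{s}\,h_{n-1}(s)\,\bigl(g(n-1-s)-g(-1-s)\bigr).
\]
Since $(n-1)\binom{n-2}{s}=(n-1-s)\binom{n-1}{s}=(s+1)\binom{n-1}{s+1}$ and $z\,g(z)=f(z)-f(0)$, this equals
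\[
\sum_{s=0}^{n-2}(-1)^s\left(\binom{n-1}{s}h_n(s)+\binom{n-1}{s+1}h_n(s+1)\right)
-f(0)\sum_{s=0}^{n-2}(-1)^s\binom{n}{s+1}h_{n-1}(s).
\]
The first sum telescopes to $h_n(0)+(-1)^nh_n(n-1)=f(0)\bigl(h_{n-1}(-1)+(-1)^nh_{n-1}(n-1)\bigr)$, which supplies the terms $s=-1$ and $s=n-1$ missing from the second. Therefore
\begin{equation}\label{eq:B}
n!\,B_n(\yy)=y_1\cdots y_k\sum_{t=0}^n(-1)^t\binom nt h_{n-1}(t-1).
\end{equation}
Now apply \eqref{eq:h} and \eqref{eq:vand}, with $y_i-1$ in place of $y_i$ and $a=-1$, and use $y\binom{y-1}{p-1}=p\binom yp$.
\end{proof}

\section{Factorizations in the group $G(d,1,n)$}\label{sec:d1n}

From now on we put $x=dy+1$ and $x_i=dy_i+1$, so that
\begin{equation}\label{eq:basis}
\frac{(x-1)^{(d)}_p}{d^p\,p!}=\binom yp.
\end{equation}
The passage from $\Sym_n$ to both reflection groups rests on two lemmas. The first removes the constraint on the product of the lifts, and the second counts the lifts of a single factor.

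\begin{lemma}\label{lem:equi}
Suppose that $\pi_1,\ldots,\pi_k$ generate a transitive subgroup of $\Sym_n$. Consider the tuples $(u_1,\ldots,u_k)$ in which each $u_i$ is a lift of $\pi_i$ with a prescribed weight $w_i$ and a prescribed fixed space dimension. The product $u_1\cdots u_k$ takes equally often each of the $d^{n-1}$ values that lift $\pi_1\cdots\pi_k$ and have weight $w_1+\dots+w_k$.
\end{lemma}

\begin{proof}
Let $\delta_a$ be the diagonal matrix with $\omega$ in position $a$ and $1$ elsewhere. For $1\le i\le k$, conjugating $u_1,\ldots,u_i$ by $\delta_a$ permutes the tuples under consideration. It changes the product to
\[
\delta_a\,(u_1\cdots u_i)\,\delta_a^{-1}\,u_{i+1}\cdots u_k=\delta_a\delta_b^{-1}\cdot u_1\cdots u_k,
\qquad\text{where } b=(\pi_1\cdots\pi_i)(a).
\]
The partial products $\pi_1\cdots\pi_i$ generate the same transitive group as the $\pi_i$, so the pairs $\{a,b\}$ that arise form a connected graph on $\{1,\ldots,n\}$. Hence the matrices $\delta_a\delta_b^{-1}$ generate the group of all diagonal matrices of weight $0$. The $d^{n-1}$ values form one coset of this group.
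\end{proof}

We record weights with a variable $q$ satisfying $q^d=1$. The element $\eps:=(1+q+\dots+q^{d-1})/d$ is idempotent, so any polynomial $F$ satisfies $F(\eps)=F(0)+(F(1)-F(0))\,\eps$. Consequently
\begin{equation}\label{eq:extract}
[q^w]\,F(\eps)=\frac{F(1)-F(0)}{d}\quad\text{for }w\ne0,
\qquad\qquad
[q^0]\,F(\eps)=\frac{F(1)+(d-1)F(0)}{d}.
\end{equation}

\begin{lemma}\label{lem:lift}
For $\pi\in\Sym_n$, the sum of $x^{\dim\fix(u)}q^{\wt(u)}$ over all lifts $u$ of $\pi$ is $d^n(y+\eps)^{\cyc(\pi)}$.
\end{lemma}

\begin{proof}
The sum factors over the cycles of $\pi$. A cycle of length $\ell$ has $d^{\ell-1}$ lifts of each weight, so it contributes $d^{\ell-1}(x+q+\dots+q^{d-1})=d^{\ell}(y+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d1n}]
The element $c$ is a lift of $\cn$ of weight $w\neq0$, and every factorization of $\cn$ is transitive. By Lemma~\ref{lem:equi}, we may count all lifts of total weight $w$ of the factorizations of $\cn$, and then divide by $d^{n-1}$. Lemma~\ref{lem:lift} and \eqref{eq:extract} give
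\[
\sum_{\rr}a_{\rr}\,x_1^{r_1}\cdots x_k^{r_k}
=d^{1-n}\,[q^w]\,d^{nk}A_n(\yy+\eps\one)
=d^{n(k-1)}\bigl(A_n(\yy+\one)-A_n(\yy)\bigr).
\]
Replacing $\yy$ by $\yy+\one$ turns $h_n(t)$ into $h_n(t-1)$. So by \eqref{eq:A} and Pascal's rule, followed by \eqref{eq:h} and \eqref{eq:vand} with $a=0$,
\[
A_n(\yy+\one)-A_n(\yy)=\frac1{n!}\sum_{t=0}^n(-1)^t\binom nt h_n(t-1)=(n!)^{k-1}\sum_{\pp}M^n_{\pp}\prod_i\binom{y_i}{p_i}.
\]
In view of \eqref{eq:basis} and $|G|=d^n\,n!$, this is the theorem.
\end{proof}

\section{Factorizations in the subgroup $G(d,d,n)$}\label{sec:ddn}

\subsection{Transitive factorizations}

Here every factor must have weight $0$. Let $L$ be the linear operator that sends a polynomial $F(y)$ to $F(y+1)+(d-1)F(y)$. By Lemma~\ref{lem:lift} and \eqref{eq:extract}, the lifts of $\pi\in\Sym_n$ to $G(d,d,n)$ satisfy
\begin{equation}\label{eq:zero}
\sum_u x^{\dim\fix(u)}=d^{n-1}L\bigl(y^{\cyc(\pi)}\bigr).
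\end{equation}
The polynomials $P^{(d)}_p$ are, up to scaling, the images of the binomial coefficients under $L$: for $p\geq 1$,
\begin{equation}\label{eq:L}
L\binom yp=d\binom yp+\binom y{p-1}=\frac{d(y-p+1)+p}{p}\binom{y}{p-1}=\frac{P^{(d)}_p(x)}{d^{p-1}\,p!}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ddn}]
The transitive factorizations of $c$ lie over the transitive factorizations of $\cn'$. By Lemma~\ref{lem:equi} with all $w_i=0$, we may count all lifts of the latter to $G(d,d,n)$, and then divide by $d^{n-1}$. Writing $L_i$ for $L$ acting in the variable $y_i$, we obtain from \eqref{eq:zero} that
\[
\sum_{\rr}b_{\rr}\,x_1^{r_1}\cdots x_k^{r_k}=d^{(n-1)(k-1)}\,L_1\cdots L_k\,B_n(\yy).
\]
Substituting Theorem~\ref{thm:B} and \eqref{eq:L}, and using $|G|=d^{n-1}n!$, gives the result.
\end{proof}

\subsection{Nontransitive factorizations}

The main theorems are now proved, but the same lemmas also count the remaining factorizations in $G(d,d,n)$. The formula below is stated in \cite[Rem.~4.4]{LM} as the outcome of a character calculation, which its authors did not succeed in recovering from their colored count.

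\begin{proposition}
In the setting of Theorem~\ref{thm:ddn}, the sum of $\prod_ix_i^{\dim\fix(u_i)}$ over the nontransitive factorizations of $c$ is
\[
\frac{|G|^{k-1}}{n^{k-1}}\sum_{p_1,\ldots,p_k\ge1}M^{n-2}_{\pp-\one}\Bigl(\prod_iQ_{p_i}(x_i)-\prod_iQ'_{p_i}(x_i)\Bigr),
\]
where
\[
Q'_p(x)=\bigl(x^2-(d-1)(p-1)x-p\bigr)\frac{(x-1)^{(d)}_{p-1}}{d^p\,p!}
\qquad\text{and}\qquad
Q_p(x)=Q'_p(x)+\frac{(x-1)^{(d)}_{p-1}}{d^{p-1}(p-1)!}.
\]
\end{proposition}

\begin{proof}
Each factor $u$ is block diagonal, with an arbitrary upper block $u'\in G(d,1,n-1)$ and last entry $\omega^{-\wt(u')}$. This entry adds $1$ to the fixed space dimension exactly when $\wt(u')=0$. The only condition is that the upper blocks multiply to that of $c$, which is a lift of a long cycle of weight $w\ne0$. By Lemma~\ref{lem:lift} and \eqref{eq:zero}, the lifts $u'$ of a permutation in $\Sym_{n-1}$ with $r$ cycles satisfy
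\[
\sum_{u'}x^{\dim\fix(u)}q^{\wt(u')}=d^{n-1}(y+\eps)^r+(x-1)\,d^{n-2}L(y^r)=d^{n-1}\bigl((y+\eps)^r+y\,L(y^r)\bigr).
\]
By Lemma~\ref{lem:equi} and Theorem~\ref{thm:jackson}, both for $\Sym_{n-1}$, the desired sum is therefore
\[
d^{2-n}\,d^{(n-1)k}\,((n-1)!)^{k-1}\sum_{\pp}M^{n-2}_{\pp-\one}\ [q^w]\prod_i\left(\binom{y_i+\eps}{p_i}+y_i\,L_i\binom{y_i}{p_i}\right).
\]
By \eqref{eq:basis} and \eqref{eq:L}, the $i$th factor equals $Q'_{p_i}(x_i)$ at $\eps=0$. At $\eps=1$ it is larger by $\binom{y_i}{p_i-1}$, so it equals $Q_{p_i}(x_i)$. Now apply \eqref{eq:extract}.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection{Other elements}
Lemmas~\ref{lem:equi} and~\ref{lem:lift} do not depend on the element being factored. For any element of either group, they express the count of the factorizations that are transitive on $\{1,\ldots,n\}$ in terms of the corresponding count in $\Sym_n$. Only the evaluation of that count in Section~\ref{sec:cycles} is special to Coxeter elements.

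\subsection{A bijective proof?}
Our proof of Theorem~\ref{thm:B} uses cancellation in a determinant, so it is not the combinatorial proof requested in \cite[\S8.3]{LM}. It does suggest a compact target for one. Applying Pascal's rule twice to \eqref{eq:B}, and comparing with \eqref{eq:A} for $\Sym_{n-1}$, gives
\begin{equation}\label{eq:toda}
n\,B_n(\yy)=y_1\cdots y_k\,\bigl(A_{n-1}(\yy+\one)-2A_{n-1}(\yy)+A_{n-1}(\yy-\one)\bigr).
\end{equation}
This has the shape of a linearization of the Toda equation for Hurwitz numbers \cite{Okounkov}.

\begin{question}
Is there a bijective explanation of \eqref{eq:toda} for all $k$?
\end{question}

\end{document}
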